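\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal flux on the Lieb lattice]{Optimal Flux for Free Fermions on the Lieb Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux phase problem asks which magnetic field gives a half-filled band its
lowest energy. We solve it for the Lieb lattice, to which the usual reflection
argument does not apply. Flux $\pi$ through every face is the unique optimum in
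every box with free boundary, in every dimension and at every temperature. The
proof rests on a sharp upper bound for the determinant of the covariant
Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

We consider free fermions hopping on a finite graph. The moduli of the hopping
amplitudes are prescribed, and we look for the phases that minimize the energy at
half filling. The question arose in the theory of cuprate superconductors
\cite{AM,HLRW}, and it also selects the ground state sector of exactly solvable
spin liquids \cite{Ki}. For a periodic planar bipartite graph, the expected
answer is the \emph{canonical flux}. This is $\pi$ through each face whose length
is divisible by four, and $0$ through the other faces.

The basic result concerns the square lattice.

\begin{thm}\cite{L94}\label{lieb}
On a square lattice torus with even side lengths and hopping amplitudes of
constant modulus, the half-filled free energy is minimized, at every temperature,
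by a configuration with flux $\pi$ through each square.
\end{thm}

Earlier, Lieb and Loss \cite{LL} had shown that the canonical flux maximizes the
modulus of the determinant of the hopping matrix on any planar bipartite graph.
They settled the energy problem for rings, trees of rings and certain ladders,
and they showed that the rule fails for some graphs. Theorem \ref{lieb} is proved
by reflection positivity, and it allows a Hubbard interaction. Macris and
Nachtergaele \cite{MN} simplified the argument and extended it to a larger class
of graphs. Goller and Porta \cite{GP} used chessboard estimates to bound from
below the cost of a wrong plaquette. These reflection arguments need periodicity,
together with mirrors that bisect bonds and contain no sites.

Our subject is the Lieb lattice, obtained from $\Z^d$ by adding a site in the
middle of every edge. For $d=2$ it is the copper oxide plane \cite{Em} and the
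standard example of flat band magnetism \cite{L89}. Each bond joins a site of
degree $2d$ to a site of degree $2$, so no symmetry exchanges the ends of a bond.
We know of no previous determination of the optimal flux on this lattice, even in
the thermodynamic limit.

We determine it in every finite box with free boundary. The problem reduces to
maximizing the determinant of a covariant Laplacian, for which the diamagnetic
inequality gives only a lower bound. We obtain the upper bound by treating the
slices of the box as a Gaussian Markov chain. Only neighboring slices then
interact, and their interaction is controlled by a matrix rearrangement
inequality.

\subsection{Main Results}

Let $d\geq2$, and let
\[
\Lambda=\prod_{i=1}^d\{1,\dots,L_i\},\qquad
\Lambda'=\{x\pm\tfrac12e_i:\ x\in\Lambda,\ 1\le i\le d\}.
\]
The sites are $\Lambda\cup\Lambda'$, and each $x\in\Lambda$ is joined to the
$2d$ sites $x\pm\frac12e_i$. Fix $a_i,b_i>0$, $\gamma\in\mathbb R$ and $N\geq1$.
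A gauge field $V$ assigns a matrix $V_{xy}=V_{yx}^*\in U(N)$ to each bond. The
magnetic case is $N=1$. The one-particle Hamiltonian on
$\ell^2(\Lambda;\mathbb C^N)\oplus\ell^2(\Lambda';\mathbb C^N)$ is
\begin{equation}\label{H}
H=\begin{pmatrix}\gamma&T\\T^*&-\gamma\end{pmatrix},\qquad
T_{xy}=\begin{cases}
a_iV_{xy},&y=x+\frac12e_i,\\
b_iV_{xy},&y=x-\frac12e_i,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
The free energy is
\[
F_\beta(V)=-\beta^{-1}\log\det(1+e^{-\beta H}),
\]
and $F_\infty(V)$ is the sum of the negative eigenvalues of $H$.

The boundary of a unit square $p$ with corners in $\Lambda$ consists of eight
bonds. We write $V_p$ for the ordered product of $V$ along it. With
$\norm{\cdot}_2$ the Hilbert--Schmidt norm, the number $\norm{1+V_p}_2$ does not
depend on the base point or the orientation. Let $V^\pi$ be any field with
$V^\pi_p=-1$ for all $p$, and put
\[
\sigma^2=\gamma^2+\sum_{i=1}^d(a_i^2+b_i^2),\qquad
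\mathcal S(V)=\sum_{i<j}(a_ib_ia_jb_j)^2\sum_{p\parallel e_i,e_j}\norm{1+V_p}_2^2 .
\]

\begin{thm}\label{main}
For every box $\Lambda$, every gauge field $V$ and every $0<\beta\le\infty$,
\begin{equation}\label{mainineq}
F_\beta(V)\geq F_\beta(V^\pi)+c_\beta\,\mathcal S(V),
\end{equation}
where, with $\omega_k=(2k+1)\pi/\beta$,
\[
c_\beta=\frac{2}{3d\beta}\sum_{k\geq0}\frac{\omega_k^4}{(\sigma^2+\omega_k^2)^6},
\qquad c_\infty=\frac1{512\,d\,\sigma^7}.
\]
In particular, $V$ minimizes $F_\beta$ if and only if $V_p=-1$ for every $p$.
\end{thm}

\begin{remark}
There is no parity condition on the side lengths. The constants $c_\beta$ are
independent of the box, and we have not optimized them.
\end{remark}

\begin{remark}
The matrix $H$ has a flat band at energy $-\gamma$; see Section
\ref{reduction}. Hence \eqref{mainineq} with $\beta=\infty$ also holds for the
ground state energy of any fixed number of particles between $N|\Lambda|$ and
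$N|\Lambda'|$. In large planar boxes this covers the fillings from $\frac13$ to
$\frac23$.
\end{remark}

The theorem follows from an inequality for determinants, which holds on any
product of trees. Let $\cT_1,\dots,\cT_d$ be finite trees with edge weights
$t_e>0$ and weighted adjacency matrices $K_1,\dots,K_d$. Each edge of the
Cartesian product $\Gamma=\cT_1\times\dots\times\cT_d$ inherits a weight. For a
$U(N)$ gauge field $U$ on $\Gamma$, let $h_U$ be the matrix with blocks
$t_{xy}U_{xy}$ on the edges and zero elsewhere. A plaquette $p=e\times f$ is a
product of edges from two different trees, and we set $w_p=t_e^2t_f^2$.

\begin{thm}\label{main2}
Let $\rho=\sum_i\norm{K_i}$ and $s>\rho$. For every gauge field $U$ on $\Gamma$,
\begin{equation}\label{detineq}
\log\det(s-h_U)\le\frac N2\sum_{\kappa_1,\dots,\kappa_d}
\log\bigl(s^2-\kappa_1^2-\dots-\kappa_d^2\bigr)
-\frac{(s-\rho)^2}{3d\,s^6}\sum_pw_p\norm{1+U_p}_2^2,
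\end{equation}
where $\kappa_i$ runs over the eigenvalues of $K_i$ with multiplicity. Equality
holds if $U_p=-1$ for all $p$.
\end{thm}

Taking paths with unit weights, we obtain a sharp converse to the diamagnetic
bound for determinants \cite{BFS}.

\begin{cor}\label{cor}
Let $-\Delta_U=2d-h_U$ be the covariant Dirichlet Laplacian of a box in $\Z^d$,
and let $m\geq0$. Then $\det(m^2-\Delta_U)$ is maximal exactly when every
plaquette holonomy equals $-1$.
\end{cor}

The method also applies to the other two regular tilings, up to boundary terms.
Let $G_L$ be a rhombus of $L\times L$ unit cells in the hexagonal or the
triangular lattice, with $L$ even. Define $H$ as in \eqref{H}, with $G_L$ in
place of $\Lambda$, the midpoints of all edges meeting $G_L$ in place of
$\Lambda'$, hopping amplitudes of modulus one, and $N=1$. The faces now have
length $12$ or $6$. A canonical field $V^{\rm can}$ has flux $\pi$ in the first
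case and flux $0$ in the second.

\begin{thm}\label{main3}
On both of these lattices, for every $0<\beta\le\infty$,
\[
\lim_{L\to\infty}L^{-2}\Bigl(F_\beta(V^{\rm can})-\min_VF_\beta(V)\Bigr)=0 .
\]
\end{thm}

\begin{remark}
Unlike Theorem \ref{lieb}, our results do not allow interactions. They also do
not cover the undecorated square lattice with free boundary.
\end{remark}

Section \ref{S2} reduces the free energy to determinants and collects some facts
about matrices. Section \ref{S3} contains the three lemmas on which the argument
rests. Theorems \ref{main} and \ref{main2} are proved in Section \ref{S4}, and
Theorem \ref{main3} in Section \ref{S5}. Appendix \ref{app} gives two examples
that limit possible extensions.

\section{Preliminaries}\label{S2}

\subsection{Reduction to Determinants}\label{reduction}

By the singular value decomposition of $T$, the eigenvalues of $H$ are $\pm E$,
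where $E^2$ runs over the eigenvalues of $\gamma^2+TT^*$, together with $-\gamma$
repeated $N(|\Lambda'|-|\Lambda|)$ times. We have
\[
(1+e^{-\beta E})(1+e^{\beta E})=4\prod_{k\geq0}\Bigl(1+\frac{E^2}{\omega_k^2}\Bigr)^2,
\qquad
|E|=\frac1\pi\int_0^\infty\log\Bigl(1+\frac{E^2}{\omega^2}\Bigr)d\omega .
\]
For two fields $V,V'$ with hopping matrices $T,T'$, set
\[
D(\omega)=\log\det(\omega^2+\gamma^2+T'T'^*)-\log\det(\omega^2+\gamma^2+TT^*).
\]
Then (cf.\ \cite{LL})
\begin{equation}\label{matsubara}
F_\beta(V)-F_\beta(V')=\frac2\beta\sum_{k\geq0}D(\omega_k),\qquad
F_\infty(V)-F_\infty(V')=\frac1\pi\int_0^\infty D(\omega)\,d\omega .
\end{equation}
These identities also hold for the lattices of Theorem \ref{main3}.

\subsection{Gauge Fields on a Product of Trees}\label{gauge}

Every gauge field on a tree is gauge equivalent to the trivial one. Therefore
the part of $h_U$ that hops in direction $i$ is unitarily equivalent to a direct
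sum of copies of $K_i$, and $\norm{h_U}\le\rho$. Since $\Gamma$ is bipartite, the
spectrum of $h_U$ is symmetric about zero. For $s>\rho$ this gives
\begin{equation}\label{sym}
\log\det(s-h_U)=\log\det(s+h_U)=\tfrac12\log\det(s^2-h_U^2).
\end{equation}

Let $S_i$ be the diagonal matrix equal to $+1$ and $-1$ on the two color classes
of $\cT_i$, so that $S_iK_i=-K_iS_i$. The matrix
\[
h_\pi=\sum_{i=1}^dS_1\otimes\dots\otimes S_{i-1}\otimes K_i\otimes1\otimes\dots\otimes1
\]
comes from a field of signs with holonomy $-1$ around every plaquette. Its $d$
summands anticommute, so $h_\pi^2$ has eigenvalues $\kappa_1^2+\dots+\kappa_d^2$.

Suppose that $U_p=-1$ for all $p$. Multiplying $U$ by these signs gives a field
with trivial plaquette holonomies. The graph $\Gamma$ with its plaquettes filled
in is simply connected, so that field is pure gauge. Thus $h_U$ is unitarily
equivalent to $N$ copies of $h_\pi$. By \eqref{sym}, this proves the equality
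statement in Theorem \ref{main2}.

\subsection{Majorization Inequalities}

Let $P,Q$ be Hermitian $n\times n$ matrices. If $\Psi$ is convex on $\mathbb R$,
then
\begin{equation}\label{GT}
\tr\Psi\bigl(\log(e^{P/2}e^Qe^{P/2})\bigr)\geq\tr\Psi(P+Q).
\end{equation}
This is the majorization form of the Golden--Thompson inequality \cite{Th},
\cite[Chapter IX]{Bh}. If $\Psi$ is convex on a half-line containing all sums of
an eigenvalue of $P$ and an eigenvalue of $Q$, then Lidskii's theorem
\cite[Section III.4]{Bh} gives
\begin{equation}\label{Lid}
\tr\Psi(P+Q)\geq\sum_j\Psi\bigl(\lambda_j^\downarrow(P)+\lambda_j^\uparrow(Q)\bigr),
\end{equation}
where the arrows indicate decreasing and increasing order. We also need Horn's
inequality for decreasingly ordered singular values \cite[Chapter III]{Bh},
\begin{equation}\label{Horn}
\prod_{j\le l}s_j(XY)\le\prod_{j\le l}s_j(X)s_j(Y),\qquad 1\le l\le n .
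\end{equation}

\subsection{The Edge Function}

For $y\geq0$ define
\begin{equation}\label{psi}
\psi(y)=\max_{0\le r<1}\bigl(2r\sqrt y+\log(1-r^2)\bigr).
\end{equation}
The maximizer satisfies $r\sqrt y=\frac12(\sqrt{1+4y}-1)$, and this quantity
equals $y\psi'(y)$. Hence $\psi$ is nonnegative and increasing, and
$\Psi(u)=\psi(e^u)$ satisfies
\begin{equation}\label{Psi2}
\Psi''(u)=\frac{e^u}{\sqrt{1+4e^u}} .
\end{equation}
In particular, $\Psi''$ is positive and increasing.

\section{Main Lemmas}\label{S3}

\subsection{A Variational Bound on Trees}

Let $\cT$ be a finite tree. Let $M$ be a positive definite matrix with
$n\times n$ blocks $M_{vw}$, $v,w\in\cT$, which vanish unless $v=w$ or $v\sim w$.
For positive definite $n\times n$ matrices $C=(C_v)$, put
$Y_{vw}=C_v^{1/2}M_{vw}C_w^{1/2}$ and
\[
\cB(M;C)=\sum_v\tr\bigl(M_{vv}C_v-\log C_v-1\bigr)
-\sum_{v\sim w}\tr\psi(Y_{vw}Y_{vw}^*).
\]
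Each edge is counted once, and its term does not depend on its orientation. This
is the Gaussian Bethe functional. The next lemma is a block form of a principle
familiar from graphical models \cite{De,CH}, and we include the proof.

\begin{lemma}[Bethe Bound]\label{bethe}
We have $\log\det M\le\cB(M;C)$. If $n=1$ and $C_v=(M^{-1})_{vv}$, then equality
holds.
\end{lemma}

\begin{proof}
For every positive definite $\Sigma$, the inequality $\log x\le x-1$ gives
\begin{equation}\label{gibbs}
\log\det M\le\tr(M\Sigma)-\log\det\Sigma-n|\cT|,
\end{equation}
with equality for $\Sigma=M^{-1}$. Choose a root $o$, independent standard
complex Gaussian vectors $\xi_v$, and matrices $R_w$, $w\neq o$, with
$\norm{R_w}<1$. Define
\[
\zeta_o=\xi_o,\qquad
\zeta_w=R_w\zeta_v+(1-R_wR_w^*)^{1/2}\xi_w\quad\text{if $v$ is the parent of $w$.}
\]
Let $\Sigma$ be the covariance of $(C_v^{1/2}\zeta_v)_{v\in\cT}$. Then
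$\Sigma_{vv}=C_v$, and $\Sigma_{wv}=C_w^{1/2}R_wC_v^{1/2}$ when $v$ is the parent
of $w$. The map $\xi\mapsto\zeta$ is block triangular, so
\[
\det\Sigma=\prod_v\det C_v\prod_{w\neq o}\det(1-R_wR_w^*).
\]
The right side of \eqref{gibbs} therefore equals
\begin{equation}\label{trial}
\sum_v\tr\bigl(M_{vv}C_v-\log C_v-1\bigr)
+\sum_{w\neq o}\bigl(2\operatorname{Re}\tr Y_{vw}R_w-\log\det(1-R_wR_w^*)\bigr).
\end{equation}
Write $Y_{vw}=W\diag(\sqrt{y_j})W'^*$ with $W,W'$ unitary. Take
$R_w=-W'\diag(r_j)W^*$, where $r_j$ is the maximizer in \eqref{psi} for $y_j$.
Then \eqref{trial} equals $\cB(M;C)$, which proves the inequality.

Now let $n=1$. By \eqref{psi}, $\cB(M;C)$ is the minimum of \eqref{trial} over
all choices of $R_w$. Completing squares from the leaves to the root, we can write
\[
\langle\eta,M\eta\rangle=d_o|\eta_o|^2+\sum_{w\neq o}d_w|\eta_w-\ell_w\eta_v|^2,
\qquad d_o,d_w>0 .
\]
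So the Gaussian vector with covariance $M^{-1}$ has the form constructed above,
with $C_v=(M^{-1})_{vv}$ and suitable $R_w$. For this choice \eqref{trial} equals
$\log\det M$. Hence $\cB(M;C)\le\log\det M$.
\end{proof}

\subsection{Rearrangement Across an Edge}

We next separate the two matrices in an edge term. Nothing is lost when they
coincide.

\begin{lemma}[Edge Lemma]\label{edge}
Let $\varphi,\chi$ be smooth positive functions on a compact interval $I$.
Suppose that
\[
(\log\varphi)'\geq\delta\geq0,\qquad(\log\chi)'\le-\delta,\qquad
\varphi(x)\chi(y)\geq y_0>0\quad\text{for all }x,y\in I,
\]
and let $\theta=y_0/\sqrt{1+4y_0}$. Then there are smooth functions $f,g$ on $I$
with $f+g=\psi(\varphi\chi)$ such that
\[
\tr\psi\bigl(\varphi(A)^{1/2}\chi(B)\varphi(A)^{1/2}\bigr)
\geq\tr f(A)+\tr g(B)+\tfrac12\theta\delta^2\norm{A-B}_2^2
\]
for all $n$ and all Hermitian $n\times n$ matrices $A,B$ with spectra in $I$.
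\end{lemma}

\begin{proof}
We begin with a scalar fact. Let $G$ be smooth on $I^2$ with
$\partial_1\partial_2G\le-c$. Choose $f_G$ with $f_G'(x)=\partial_1G(x,x)$, and
put $g_G(y)=G(y,y)-f_G(y)$. Then
\begin{equation}\label{scalar}
G(x,y)-f_G(x)-g_G(y)=-\int_y^x\!\int_y^z\partial_1\partial_2G(z,z')\,dz'\,dz
\geq\frac c2(x-y)^2 .
\end{equation}

Let $P=\log\varphi$, $Q=\log\chi$ and $\Psi_0(u)=\Psi(u)-\frac\theta2u^2$. By
\eqref{Psi2}, $\Psi_0$ is convex on $[\log y_0,\infty)$. Put
\[
G_0(x,y)=\Psi_0\bigl(P(x)+Q(y)\bigr),\qquad
G_1(x,y)=\tfrac\theta2\bigl(P(x)+Q(y)\bigr)^2 .
\]
Then $\partial_1\partial_2G_0\le0$ and
$\partial_1\partial_2G_1\le-\theta\delta^2$.

Let $x_j$ and $y_j$ be the eigenvalues of $A$ and $B$ in decreasing order, with
orthonormal eigenvectors $u_j$ and $v_j$. The matrix
$O_{jk}=|\langle u_j,v_k\rangle|^2$ is doubly stochastic. The numbers $P(x_j)$
decrease and the numbers $Q(y_j)$ increase. We apply \eqref{GT} to $\Psi$, and
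then \eqref{Lid} to $\Psi_0$, to get
\begin{align*}
\tr\psi\bigl(\varphi(A)^{1/2}\chi(B)\varphi(A)^{1/2}\bigr)
&\geq\tr\Psi_0\bigl(P(A)+Q(B)\bigr)+\tfrac\theta2\tr\bigl(P(A)+Q(B)\bigr)^2\\
&\geq\sum_jG_0(x_j,y_j)+\sum_{j,k}O_{jk}G_1(x_j,y_k).
\end{align*}
Now use \eqref{scalar} in both sums, together with
$\sum_{j,k}O_{jk}(x_j-y_k)^2=\norm{A-B}_2^2$. The lemma follows with
$f=f_{G_0}+f_{G_1}$ and $g=g_{G_0}+g_{G_1}$.
\end{proof}

\subsection{Decoupling the Slices}

The following estimate takes the place of the chessboard estimate in our
argument. Let $\cT$ be a finite tree with edge weights $t_{vw}>0$ and weighted
adjacency matrix $K$. Let $\nu_v$ be the spectral measure of $K$ at the vertex
$v$. Each $\nu_v$ is an even probability measure, and $\sum_v\nu_v$ is the
eigenvalue counting measure of $K$.

\begin{lemma}[Decoupling Lemma]\label{decouple}
Let $A_v$, $v\in\cT$, be Hermitian $n\times n$ matrices with $\norm{A_v}\le r$,
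each unitarily equivalent to its negative. Suppose that
$\varepsilon=s-r-\norm K>0$, and let $M=s-K\otimes1-\bigoplus_vA_v$. Then
\[
\log\det M\le\frac12\sum_v\int\log\det(s^2-\kappa^2-A_v^2)\,d\nu_v(\kappa)
-\frac{\varepsilon^2}{12s^6}\sum_{v\sim w}t_{vw}^2\norm{A_v+A_w}_2^2 .
\]
\end{lemma}

\begin{proof}
For $r=0$ the two sides are equal, so let $r>0$. Let $S=\diag(S_v)$, where
$S_v=\pm1$ is a proper coloring of $\cT$. For $|x|\le r$ consider the scalar
matrix $M(x)=s-K-xS$. Since $SK=-KS$,
\[
M(x)^{-1}=(s+K+xS)(s^2-x^2-K^2)^{-1}.
\]
Its diagonal entries are
\[
\varphi_v(x)=c_v(S_vx),\qquad\text{where}\qquad
c_v(x)=\int\frac{s+x}{s^2-x^2-\kappa^2}\,d\nu_v(\kappa).
\]
For $|x|\le r$ and $|\kappa|\le\norm K$ we have $s+x-|\kappa|\geq\varepsilon$.
Therefore
\[
\partial_x\frac{s+x}{s^2-x^2-\kappa^2}
=\frac{(s+x)^2-\kappa^2}{(s^2-x^2-\kappa^2)^2}
\geq\frac{\varepsilon}{s^2}\cdot\frac{s+x}{s^2-x^2-\kappa^2}.
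\]
It follows that
\begin{equation}\label{mono}
(\log c_v)'\geq\frac\varepsilon{s^2},\qquad c_v(x)\geq\frac1{s-x}\geq\frac1{2s}.
\end{equation}

Put $B_v=S_vA_v$, and apply Lemma \ref{bethe} with $C_v=\varphi_v(B_v)$. Consider
an edge with $S_v=1$, $S_w=-1$ and weight $t$. By \eqref{mono}, Lemma \ref{edge}
applies with
\[
\varphi=t^2\varphi_v,\qquad\chi=\varphi_w,\qquad
\delta=\frac\varepsilon{s^2},\qquad y_0=\frac{t^2}{4s^2}.
\]
Here $t\le\norm K<s$, so $\theta\geq y_0/\sqrt2\geq t^2/(6s^2)$. Also
$B_v-B_w=A_v+A_w$. Collecting the terms that belong to each vertex, we obtain
\begin{equation}\label{split}
\log\det M\le\sum_v\tr g_v(B_v)
-\frac{\varepsilon^2}{12s^6}\sum_{v\sim w}t_{vw}^2\norm{A_v+A_w}_2^2 .
\end{equation}
The smooth functions $g_v$ on $[-r,r]$ depend neither on $n$ nor on the matrices
$A_v$. The identity $f+g=\psi(\varphi\chi)$ and the equality case of Lemma
\ref{bethe} give
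\begin{equation}\label{diagonal}
\sum_vg_v(x)=\cB\bigl(M(x);(\varphi_v(x))\bigr)=\log\det M(x).
\end{equation}

It remains to identify $g_v$. We have not yet used the symmetry of the spectra,
so \eqref{split} applies to arbitrary scalars $B_v=x_v\in[-r,r]$. It gives
\[
\log\det\bigl(s-K-\diag(S_vx_v)\bigr)\le\sum_vg_v(x_v).
\]
By \eqref{diagonal}, equality holds when all the $x_v$ equal $x$. For $|x|<r$ the
derivatives in $x_v$ must agree at that point, so $g_v'(x)=-S_vc_v(S_vx)$. Hence
\[
\frac{g_v(x)+g_v(-x)}2=\frac12\int\log(s^2-x^2-\kappa^2)\,d\nu_v(\kappa)+k_v
\]
for some constants $k_v$. Taking $x=0$ in \eqref{diagonal} shows that
$\sum_vk_v=0$. Finally, the spectrum of $B_v$ is symmetric, so only the even part
of $g_v$ contributes to $\tr g_v(B_v)$. Substituting in \eqref{split} proves the
lemma.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{S4}

\subsection{Proof of Theorem \ref{main2}: The Determinant}

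The equality statement was proved in Section \ref{gauge}. We prove
\eqref{detineq} by induction on $d$, starting from $d=1$. In that case there are
no plaquettes, and equality holds.

Let $d\geq2$ and fix a direction $i$. The edges in direction $i$ form a forest,
so after a gauge transformation $U=1$ on all of them. Then
\[
h_U=K_i\otimes1+\bigoplus_{v\in\cT_i}A_v,
\]
where $A_v$ is the hopping matrix of a gauge field on the product of the other
$d-1$ trees. By Section \ref{gauge}, Lemma \ref{decouple} applies with
$r=\rho-\norm{K_i}$ and $\varepsilon=s-\rho$.

For $|\kappa|\le\norm{K_i}$, the number $s'=\sqrt{s^2-\kappa^2}$ satisfies
$s'\geq s-|\kappa|>r$. We use \eqref{sym} and the induction hypothesis, dropping
its remainder term, to get
\[
\tfrac12\log\det(s^2-\kappa^2-A_v^2)=\log\det(s'-A_v)
\le\frac N2\sum_{(\kappa_j)_{j\neq i}}\log\Bigl(s^2-\kappa^2-\sum_{j\neq i}\kappa_j^2\Bigr).
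\]
The right side does not depend on $v$. Integrating it against $\sum_v\nu_v$ gives
the first term on the right of \eqref{detineq}.

For the remainder, let $e=\{v,w\}$ be an edge of $\cT_i$, and let $f=\{x,y\}$ be
an edge of the slice. They span a plaquette $p$. In our gauge, the $(x,y)$ and
$(y,x)$ blocks of $A_v+A_w$ both have Hilbert--Schmidt norm
$t_f\norm{1+U_p}_2$. Thus
\[
\sum_{v\sim w}t_{vw}^2\norm{A_v+A_w}_2^2
=2\sum_{p\text{ with a side in direction }i}w_p\norm{1+U_p}_2^2 .
\]
Now average the resulting bounds over $i=1,\dots,d$. Each plaquette occurs for
two values of $i$, so its coefficient is
$\frac4d\cdot\frac{\varepsilon^2}{12s^6}$. This is \eqref{detineq}.\qed

Corollary \ref{cor} is the case $s=2d+m^2$. This value is allowed because the
adjacency matrix of a finite path has norm less than $2$.

\subsection{Proof of Theorem \ref{main}: The Free Energy}

View $\Lambda$ as a product of paths, with weight $a_ib_i$ on the edges in
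direction $i$. For such an edge, with midpoint $y=x+\frac12e_i$, define
$U_{x,x+e_i}=V_{xy}V_{y,x+e_i}$. Then $U_p=V_p$ for every $p$. Each
$x\in\Lambda$ has all of its $2d$ neighbors in $\Lambda'$, so
\[
\gamma^2+TT^*=\sigma^2+h_U .
\]
Moreover, $\rho\le\sum_i2a_ib_i\le\sigma^2$. For $\omega>0$ we apply Theorem
\ref{main2} and \eqref{sym} with $s=\sigma^2+\omega^2$, for which
$s-\rho\geq\omega^2$. Taking $V'=V^\pi$ in Section \ref{reduction}, we find
\[
D(\omega)\geq\frac{\omega^4}{3d\,(\sigma^2+\omega^2)^6}\,\mathcal S(V).
\]
The theorem now follows from \eqref{matsubara} and
\[
\int_0^\infty\frac{\omega^4\,d\omega}{(\sigma^2+\omega^2)^6}=\frac{3\pi}{512\,\sigma^7}.
\]
\qed

\section{Proofs for the Hexagonal and Triangular Lattices}\label{S5}

We now prove Theorem \ref{main3}. Let $z=3$ for the hexagonal lattice and $z=6$
for the triangular lattice. As above, $TT^*=z+h_U$, where $U$ is a $U(1)$ field
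on $G_L$ with the same fluxes as $V$. We claim that for fixed $s>z$,
\begin{equation}\label{claim}
\log\det(s+h_U)\le\log\det(s+h_{\rm can})+O(L),
\end{equation}
uniformly in $U$.

This suffices. With $s=z+\gamma^2+\omega^2$, the two logarithms differ by at most
$2L^2\log(1+2z/\omega^2)$. This bound is integrable in $\omega$ and summable over
the $\omega_k$. So the theorem follows from \eqref{claim}, \eqref{matsubara} and
dominated convergence.

We use two observations to discard boundary terms. First, suppose that two
Hermitian matrices with spectra in $[s-z,s+z]$ differ by a matrix of rank $R$. By
interlacing, their log-determinants differ by at most $R\log\frac{s+z}{s-z}$. We
may therefore add or remove $O(L)$ edges, as long as the degrees stay at most $z$.

Second, let $J$ be a doubly infinite Jacobi matrix with spectrum in $[s-z,s+z]$.
Let $J_L$ be its restriction to a finite interval, and let $c_v=(J^{-1})_{vv}$.
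Then
\begin{equation}\label{ends}
\cB(J_L;c)=\log\det J_L+O(1),
\end{equation}
with a constant depending only on $s$. To see this, let $\tilde J_L$ be the
inverse of the restriction of $J^{-1}$. Its spectrum lies in $[s-z,s+z]$. By the
Schur complement formula, it differs from $J_L$ only in the first and last
diagonal entries. Lemma \ref{bethe} gives $\cB(\tilde J_L;c)=\log\det\tilde J_L$,
and \eqref{ends} follows.

Below, $\mathsf S$ is the cyclic shift on $\mathbb C^L$, and
$x_1\geq\dots\geq x_L$ are the eigenvalues of $\mathsf S+\mathsf S^*$. Since $L$
is even, this list is symmetric about zero.

\subsection{The Hexagonal Lattice}

Label the sites by $(k,j,\pm)$, $1\le k,j\le L$. The $k$th zigzag chain has the
edges $(k,j,-)\sim(k,j,+)$ and $(k,j,-)\sim(k,j+1,+)$. The remaining edges are
$(k,j,+)\sim(k+1,j,-)$. Close each chain into a ring by adding one edge, with its
phase chosen so that the ring has trivial holonomy.

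Then $M=s+h_U$ is a block matrix over the path with vertices $(k,\pm)$, and its
diagonal blocks equal $s$. The block $X_k$ between $(k,-)$ and $(k,+)$ has
singular values $\sqrt{2+x_j}$. The other off-diagonal blocks are unitary. By
successive polar decompositions along the path, a block diagonal unitary
conjugation makes $X_k\geq0$ and turns the unitary blocks into the identity. We
can thus write
\[
X_k=\sqrt{2+(-1)^kB_k},
\]
where every $B_k$ has eigenvalues $x_1,\dots,x_L$.

For $|x|\le2$, let $J(x)$ be the doubly infinite Jacobi matrix with diagonal $s$
and periodic off-diagonal entries $\sqrt{2+x},1,\sqrt{2-x},1$. Put $u=s^2-3>6$
and $w=u^2-6-x^2$. The diagonal of $J(x)^{-1}$ is that of
$s(s^2-(J(x)-s)^2)^{-1}$. By the Fourier transform, it equals $c(\pm x)$ at both
ends of a bond of strength $\sqrt{2\pm x}$, where
\[
c(x)=\frac1{2\pi}\int_0^{2\pi}\frac{s(u+x)\,d\vartheta}{u^2-x^2-4-2\sqrt{4-x^2}\cos\vartheta}
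=\frac{s(u+x)}{\sqrt{w^2+4(u^2-9)}} .
\]
We have
\[
(\log c)'(x)=\frac1{u+x}+\frac{2xw}{w^2+4(u^2-9)} .
\]
This is positive for $x\geq0$. For $x<0$ it is at least
$\frac1u-\frac4{u^2-10}$, which is positive because $u>6$.

Apply Lemma \ref{bethe} with $C_{(k,\pm)}=c((-1)^kB_k)$. On the edges between
different chains, apply Lemma \ref{edge} with $\varphi(x)=c(x)$, $\chi(x)=c(-x)$
and $\delta=0$. Every other term is already the trace of a function of a single
$B_k$. This gives
\[
\log\det M\le\sum_k\tr g_k(B_k),\qquad\text{where}\qquad
\sum_kg_k(x)=\cB(J_L(x);c).
\]
All the $B_k$ have the same eigenvalues, so \eqref{ends} yields
\begin{equation}\label{tube}
\log\det M\le\sum_{j=1}^L\log\det J_L(x_j)+O(L).
\end{equation}
The sum on the right is the log-determinant of the configuration with
$X_k=1+(-1)^k\mathsf S$ and trivial phases between the chains. That configuration
has flux $\pi$ through every hexagon. Removing the added edges gives
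\eqref{claim}.

\subsection{The Triangular Lattice}

Label the sites by $(k,j)$, with edges from $(k,j)$ to $(k,j+1)$, $(k+1,j)$ and
$(k+1,j+1)$. Close each row, and each zigzag between consecutive rows, into a
ring with trivial holonomy. These rings have no edges in common, so the added
phases can be chosen independently.

Now $M=s+h_U$ is block tridiagonal. Its diagonal blocks are $s+B_k$, where $B_k$
has eigenvalues $x_j$. Its off-diagonal blocks $X_k$ have singular values
$\sqrt{2+x_j}$.

Let $J(x)$ have diagonal entries $s+x$ and off-diagonal entries $\sqrt{2+x}$. The
diagonal of its inverse is
\[
c(x)=\bigl((s+x)^2-4(2+x)\bigr)^{-1/2}.
\]
On $[-2,2]$ the function $1/c$ is increasing, because $s+x>2$. The function
$\sqrt{2+x}\,c(x)$ is also increasing, because $(2+x)/(s+x)^2$ is increasing when
$s>6$.

Take $C_k=c(B_k)$ and $Y_k=C_k^{1/2}X_kC_{k+1}^{1/2}$. Applying \eqref{Horn} to
$X_k=C_k^{-1/2}Y_kC_{k+1}^{-1/2}$, we obtain
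\[
\prod_{j\le l}s_j(Y_k)\geq\prod_{j\le l}\sqrt{2+x_j}\,c(x_j),\qquad1\le l\le L .
\]
Both sequences of factors are decreasing. Since $\Psi$ is convex and increasing,
and $\psi\geq\psi(0)=0$, this weak log-majorization implies
\[
\tr\psi(Y_kY_k^*)\geq\sum_j\psi\bigl((2+x_j)c(x_j)^2\bigr).
\]
Lemma \ref{bethe} and \eqref{ends} now give \eqref{tube} again. This time the sum
on the right is the log-determinant for the trivial field, which is canonical.
This proves \eqref{claim}, and with it Theorem \ref{main3}.\qed

\appendix

\section{On the Scope of the Results}\label{app}

Corollary \ref{cor} does not extend to the lowest eigenvalue or to the heat
trace. On $\Z^2$, the spectrum of the hopping matrix with uniform flux $2\pi/3$
is $\{E:|E^3-6E|\le4\}$ \cite{Ho}. Its norm is therefore $1+\sqrt3$, and the same
bound holds for its restriction to any box. By Section \ref{gauge}, the norm at
flux $\pi$ tends to $2\sqrt2>1+\sqrt3$ as the box grows. So in a large box, flux
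$\pi$ does not maximize the lowest eigenvalue of $-\Delta_U$. It also fails to
minimize $\tr e^{t\Delta_U}$ for large $t$.

Theorem \ref{main} does not extend to subdivisions of arbitrary planar graphs.
Take the complete bipartite graph $K_{2,3}$, add the midpoints of its edges, and
use unit hopping amplitudes with $\gamma=0$. Let $w_1,w_2,w_3$ be the phases of
the three paths between the two vertices of degree three. With $a=2+\omega^2$,
\[
\det(\omega^2+TT^*)=a\Bigl(\bigl(a(a+1)-3\bigr)^2-|w_1+w_2+w_3|^2\Bigr).
\]
The canonical flux gives $|w_1+w_2+w_3|=1$, whereas flux $2\pi/3$ through both
bounded faces gives $0$. By \eqref{matsubara}, the second field has strictly
lower free energy at every temperature.

\end{document}
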